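\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{stmaryrd}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}
\setlist[enumerate,1]{label=(\roman*), font=\normalfont}
\setlist[enumerate,2]{label=(\alph*), font=\normalfont}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{fct}[thm]{Fact}
\newtheorem*{thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\diam}{diam}
\newcommand{\tS}{\mathrm{S}}
\newcommand{\bN}{\mathbf{N}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cB}{\mathcal{B}}
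\newcommand{\dslash}{\mathord\sslash}

\begin{document}

\title[Local $\aleph_0$-categoricity by gluing]{Locally $\aleph_0$-categorical structures and their automorphism groups: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{locally $\aleph_0$-categorical structures, locally Roelcke precompact groups, continuous logic, bi-interpretability}
\subjclass[2020]{03C15, 03C66, 22F50}

\begin{abstract}
  Ben Yaacov and Tsankov characterised the locally $\aleph_0$-categorical structures through the action of their automorphism groups, described their definable predicates, and showed that the group determines the structure up to bi-interpretability.
  We give a short proof of their theorem in its full generality.

  The first two parts come from gluing automorphisms along the components of a homogeneous model, and the third from the Stone--Weierstrass theorem.
  No quantifier elimination, metrisation theorem or theory of local sorts is needed.
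\end{abstract}

\maketitle

\tableofcontents

\section*{Introduction}

An $\aleph_0$-categorical structure is governed by its automorphism group.
The action of the group detects both categoricity and definability, by the theorem of Ryll-Nardzewski, and the topological group alone determines the structure up to bi-interpretability, by a theorem of Coquand \cite{AZ}.
Both results remain true in continuous logic \cite{BBHU,BK}, where the groups that occur are the Roelcke precompact Polish groups \cite{BT16}.

The \emph{locally} Roelcke precompact Polish groups of Rosendal \cite{Ros} and Zielinski \cite{Zie} form a larger class, which includes the locally compact Polish groups and the isometry group of the Urysohn space.
Ben Yaacov and Tsankov \cite{BT26} recently found the matching class of structures.
Informally, $M$ is \emph{locally $\aleph_0$-categorical} if every model of its theory splits into components that do not interact, and every separable component is a copy of $M$.
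A metric is \emph{localising} if the components are its classes of points at finite distance.
A predicate is \emph{properly invariant} if it is invariant under automorphisms and converges when groups of its arguments are carried far apart by automorphisms.
We write $M^n \dslash G$ for the space of orbit closures, and $M^G$ for the structure that names the distance to each of them.
Precise definitions are given below.

\medskip

Our purpose is to give a simpler proof of the main theorem of \cite{BT26} (see Proposition~\ref{prp:Action}, Theorem~\ref{thm:Main}, Corollary~\ref{cor:Orbit} and Theorem~\ref{thm:Interpretation}).

\begin{thm*}[Ben Yaacov and Tsankov]
  For a separable metric structure $M$, whose metric $d$ need not be bounded, and for $G = \Aut(M)$, the following are equivalent:
  \begin{enumerate}
  \item The structure $M$ is locally $\aleph_0$-categorical, with localising metric $d$.
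  \item The space $M \dslash G$ is compact, all atomic formulas are properly $G$-invariant, and one of the following two equivalent conditions is satisfied:
    \begin{enumerate}
    \item All the metric spaces $M^n \dslash G$ are proper.
    \item The group $G$ is locally Roelcke precompact and acts coarsely properly on $M$.
    \end{enumerate}
  \end{enumerate}
  In that case, moreover:
  \begin{itemize}
  \item The structures $M$ and $M^G$ are bi-definable.
  \item The definable predicates $M^n \to [-\infty,\infty]$ are exactly the uniformly continuous, properly $G$-invariant ones.
  \item For any locally $\aleph_0$-categorical $N$, the structures $M$ and $N$ are bi-interpretable if and only if the topological groups $G$ and $\Aut(N)$ are isomorphic.
  \end{itemize}
\end{thm*}

The only earlier proof that we know is the original one.
It first establishes a Ryll-Nardzewski theorem in terms of locally isolated types.
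It then proves quantifier elimination for $M^G$, deduces that $M^G$ is locally $\aleph_0$-categorical, and transfers this to $M$ by a theorem on reducts.
For the last item it also uses a metrisation theorem for open equivalence relations and a preservation theorem for local sorts.
These results have their own interest, but we neither use nor reprove them.
Two observations take their place.

The first is that automorphisms can be glued (Lemma~\ref{lem:Gluing}).
Permute the components of a model, moving each one by an automorphism of its own.
If the atomic formulas see no interaction between components, then the resulting bijection preserves them, so it is an automorphism and preserves all formulas.
This lets us work in $M$ directly, without ever analysing quantifiers across components.

The second is that the definable predicates are generated by the continuous functions that vanish at infinity on the spaces of orbit closures (Lemma~\ref{lem:Algebra}).
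This description mentions no coarse structure, so there is no need to construct a localising metric on $N$.
On the orbit closure of a dense sequence, it depends only on the topological group.

\medskip

Several ingredients are borrowed, and we include their proofs.
The results of Section~\ref{sec:Groups} are from \cite[\S1]{BT26}, which builds on \cite[Theorem~2.4]{BT16}.
The compactness argument in Lemma~\ref{lem:Local} and the argument with sequences in Lemma~\ref{lem:Limit} are adapted from \cite[\S\S3, 4 and 6]{BT26}; the point is that they do not require local $\aleph_0$-categoricity to be known beforehand.
Lemmas~\ref{lem:Prime} and~\ref{lem:Open}, and the weakly local case of Lemma~\ref{lem:Gluing}, are also contained in \cite[\S3]{BT26}.
The coding of a structure in Lemma~\ref{lem:Coding} is due to Ben Yaacov and Ka\"ichouh \cite[\S3]{BK}, and a variant of it appears in \cite[\S5]{BT26}.
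Finally, matching up the components of saturated structures is a familiar device in proofs of Gaifman's locality theorem; see \cite{Gai,Dit}.
Besides basic continuous logic, the proof of the theorem quotes only Zielinski's Fact~\ref{fct:Zielinski}, for the implication from (b) to (a), as does the original.


\section{Isometric actions of locally Roelcke precompact groups}
\label{sec:Groups}

Let $G$ act by isometries on a complete metric space $X$.
The orbit closures $[x] = \overline{Gx}$ form a complete metric space $X \dslash G$, with $d([x],[y]) = \inf_g d(x,gy)$.
We give $X^n$ the maximum metric and the diagonal action.
For $x \in X^n$ and $I \subseteq n$, we let $x_I = (x_i : i \in I)$ and $\diam x = \max_{i,j} d(x_i,x_j)$.
A metric space is \emph{proper} if its closed balls are compact.

When $X \dslash G$ is bounded, a subset of $X^n \dslash G$ is bounded exactly when the continuous function $\diam$ is bounded on it.
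Hence the requirement that $X \dslash G$ be compact and every $X^n \dslash G$ proper amounts to the single condition
\begin{equation}
  \label{eq:Proper}
  \bigl\{ [x] \in X^n \dslash G : \diam x \leq r \bigr\} \ \text{is compact for all $n \geq 1$ and $r < \infty$.}
\end{equation}

\begin{dfn}
  A subset $A$ of a topological group $G$ is \emph{Roelcke precompact} if for each identity neighbourhood $V$ there is a finite $F \subseteq G$ with $A \subseteq VFV$.
  If some identity neighbourhood has this property, then $G$ is \emph{locally Roelcke precompact}.
  The set $A$ is \emph{coarsely bounded} if every continuous left-invariant pseudo-metric is bounded on it.
  An isometric action on $X$ is \emph{coarsely proper} if the sets $\{g : d(x,gx) < r\}$ are all coarsely bounded.
\end{dfn}

Roelcke precompact sets are clearly coarsely bounded.
Zielinski \cite{Zie} proved the following converse.

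\begin{fct}
  \label{fct:Zielinski}
  Every coarsely bounded subset of a locally Roelcke precompact Polish group is Roelcke precompact.
\end{fct}

\begin{prp}
  \label{prp:Action}
  Let $X$ be complete and separable, and let $G \leq \Iso(X)$ be closed, with $X \dslash G$ proper.
  Then $X^n \dslash G$ is proper for all $n$ if and only if $G$ is locally Roelcke precompact and acts coarsely properly.
\end{prp}
\begin{proof}
  Suppose that the quotients are proper.
  It is enough to show that each identity neighbourhood $O = \{g : d(x,gx) < r\}$ is Roelcke precompact.
  Take a basic neighbourhood $V = \{g : d(y,gy) < \varepsilon\}$, where $y \in X^m$.
  Then
  \begin{equation}
    \label{eq:Roelcke}
    d\bigl([y,gy],[y,hy]\bigr) < \varepsilon \quad \Longrightarrow \quad g \in VhV,
  \end{equation}
  because the premise gives $v \in V$ with $d(gy,vhy) < \varepsilon$, that is, with $h^{-1}v^{-1}g \in V$.
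  The set $\{[y,gy] : g \in O\}$ is bounded, hence totally bounded, so finitely many sets $VhV$ cover $O$.

  We prove the converse by induction on $n$.
  Represent a bounded sequence in $X^{n+1} \dslash G$ by a bounded sequence $(x^k,y^k)$ in $X^n \times X$.
  After extraction, $[x^k] \to [a]$ and $[y^k] \to [b]$, so $d(x^k,g_k a) \to 0$ and $d(y^k,h_k b) \to 0$ for suitable $g_k,h_k \in G$.
  Put $f_k = g_k^{-1}h_k$.
  Then $d([x^k,y^k],[a,f_k b]) \to 0$.
  The sequence $(f_k b)$ is bounded, so $\{f_k : k \in \bN\}$ is coarsely bounded, and hence Roelcke precompact.
  Since
  \[
    d\bigl([a,ufvb],[a,fb]\bigr) \leq d(a,ua) + d(b,vb) \qquad (u,f,v \in G),
  \]
  the sequence $[a,f_k b]$ is totally bounded, and has a convergent subsequence.
\end{proof}

\begin{lem}
  \label{lem:Cantor}
  If $X$ is complete and $X \dslash G$ is compact, then there is a continuous map $t \mapsto a_t$ from $2^\bN$ to $X$ whose image meets every orbit closure.
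\end{lem}
\begin{proof}
  Choose successively finite sets $A_k \subseteq X$ such that the open balls of radius $2^{-k}$ about the $[a]$, $a \in A_k$, cover $X \dslash G$.
  Moving each point of $A_{k+1}$ inside its orbit, we arrange that it lies within $2^{-k}$ of $A_k$.
  The closure of $\bigcup_k A_k$ is then compact, and therefore a continuous image of $2^\bN$.
  Its image in $X \dslash G$ is compact and dense, so it is the whole space.
\end{proof}


\section{Prime models and a gluing lemma}
\label{sec:Gluing}

We use continuous logic \cite{BBHU} with the conventions of \cite{BT26}.
Formulas take values in the compact interval $[-\infty,\infty]$, and uniform continuity refers to its unique uniformity.
Thus a metric can be finite and unbounded on one model, and take the value $\infty$ on another.
Languages are separable (but see Remark~\ref{rmk:Language}), and $T$ denotes a complete theory.
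The type spaces $\tS_n(T)$ are then compact and metrisable, the types realised in any one model are dense, and definable predicates are the continuous functions of types.
On countable tuples we use the definable metric $d(x,y) = \sum_i 2^{-i} \min\bigl(1,d(x_i,y_i)\bigr)$.

A type is \emph{isolated} if every ball about it in the type metric is a neighbourhood of it in the logic topology.
We need the following standard facts \cite[\S12]{BBHU}.

\begin{fct}
  \label{fct:Prime}
  A model of $T$ is prime if and only if it is separable and realises only isolated types.
  Any two prime models are isomorphic.
  If $M$ is prime, $G = \Aut(M)$ and $a \in M^n$, then $[a]$ is the set of realisations of $\tp(a)$ in $M$, and the predicate $d(x,[a])$ is definable.
\end{fct}

The last assertion extends to countable tuples, by taking uniform limits.
It shows that $\tp(a^k) \to \tp(a)$ implies $[a^k] \to [a]$.
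So for prime $M$ and $n \leq \omega$,
\begin{equation}
  \label{eq:Types}
  [a] \mapsto \tp(a) \ \text{maps $M^n \dslash G$ homeomorphically onto the types realised in $M$.}
\end{equation}

\begin{dfn}[\cite{BT26}]
  Let $\sim$ be an \emph{invariant} equivalence relation on the models of $T$, meaning that $a \sim b$ depends only on $\tp(a,b)$.
  Its classes are called \emph{components}, and a model with just one component is \emph{local}.
  The pair $(T,\sim)$ is \emph{weakly local} if:
  \begin{itemize}
  \item components are elementary substructures; and
  \item the elementary maps between models are exactly the maps that are elementary on every component and take distinct components into distinct components.
  \end{itemize}
  A structure $M$ is \emph{locally $\aleph_0$-categorical} if, for some $\sim$, the pair $(\Th(M),\sim)$ is weakly local and $M$ is, up to isomorphism, its only separable local model.
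  Its metric $d$ is \emph{localising} if $\sim$ is the relation $d(x,y) < \infty$.
\end{dfn}

\begin{dfn}
  Fix an invariant equivalence relation $\sim$.
  The \emph{blocks} of a tuple $a$, or of its type, are the classes of indices for the relation $a_i \sim a_j$.
  We write $a \approx b$, or $\tp(a) \approx \tp(b)$, if $a$ and $b$ have the same blocks and $\tp(a_I) = \tp(b_I)$ for every block $I$.
  A definable predicate \emph{respects $\approx$} if it takes equal values on such tuples, in all models of $T$.
\end{dfn}

\begin{lem}[Gluing]
  \label{lem:Gluing}
  Suppose either that all atomic formulas respect $\approx$, or that $(T,\sim)$ is weakly local.
  Then $a \approx b$ implies $\tp(a) = \tp(b)$.
\end{lem}
\begin{proof}
  We may assume that $a$ and $b$ are finite, and that they lie in a model $N$ in which finite tuples of the same type are conjugate under $H = \Aut(N)$.
  The group $H$ permutes the components of $N$.
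  For each block $I$, let $C_I$ be the component containing $a_I$, and choose $h_I \in H$ with $h_I a_I = b_I$.

  The map $C_I \mapsto h_I C_I$ is a finite partial injection of the set of components, and it preserves $H$-orbits.
  A finite partial injection of any set extends to a permutation.
  Applying this in each orbit, we obtain a permutation $\sigma$ of the components that extends our map and preserves $H$-orbits.
  For each component $C$, choose $h_C \in H$ with $h_C C = \sigma(C)$, taking $h_{C_I} = h_I$.
  Let $w$ be the bijection of $N$ that agrees with $h_C$ on $C$ for every $C$.

  Then $wa = b$, and $wc \approx c$ for every tuple $c$.
  Under the first hypothesis, $w$ preserves the atomic formulas, so it is an automorphism.
  Under the second, $w$ is elementary by definition.
  In both cases $\tp(a) = \tp(b)$.
\end{proof}

\begin{lem}
  \label{lem:Prime}
  A locally $\aleph_0$-categorical structure $M$ is prime.
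  The type of a finite or countable tuple is realised in $M$ if and only if it has a single block.
\end{lem}
\begin{proof}
  By L\"owenheim--Skolem, a countable tuple inside a component lies in a separable elementary substructure of that component.
  This substructure is local, hence a copy of $M$.
  So $M$ embeds elementarily in every model, and realises every type with one block.
  It realises no other type, being local.
\end{proof}


\section{Local $\aleph_0$-categoricity and definability}
\label{sec:Definability}

In this section $M$ is a separable structure with a finite-valued metric $d$.
We set $G = \Aut(M)$ and $T = \Th(M)$, and $\sim$ is the relation $d(x,y) < \infty$ on the models of $T$.

\begin{dfn}[\cite{BT26}]
  Let $\cB$ be a partition of $n$.
  The group $G^\cB$ acts on $M^n$ by $(gx)_I = g_I x_I$ for $I \in \cB$.
  For a sequence $(g^k)$ in $G^\cB$, write $g^k \rightsquigarrow \infty$ if $d(g^k_I o, g^k_J o) \to \infty$ for all distinct $I,J \in \cB$; the choice of $o \in M$ is irrelevant.
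  A predicate $P \colon M^n \to [-\infty,\infty]$ is \emph{properly $G$-invariant} if $P(g^k x)$ converges for every $\cB$, every $x \in M^n$ and every $g^k \rightsquigarrow \infty$ in $G^\cB$.
\end{dfn}

Two sequences with $g^k \rightsquigarrow \infty$ can be interleaved, so the limit depends only on $\cB$ and $x$.
For the partition with one class, the condition is just $G$-invariance.

The next two lemmas assume nothing about $M$ beyond the condition \eqref{eq:Proper} on the action of $G$.

\begin{lem}
  \label{lem:Local}
  Assume \eqref{eq:Proper}.
  Then:
  \begin{enumerate}
  \item Every $n$-type with a single block is isolated and realised in $M$.
    Hence $M$ is prime, and every separable local model is isomorphic to $M$.
  \item Every component of a model of $T$ is an elementary substructure.
  \end{enumerate}
\end{lem}
\begin{proof}
  (i) Let $\Sigma = \{\tp(a) : a \in M^n,\ \diam a \leq r\}$.
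  The map $[a] \mapsto \tp(a)$ is $1$-Lipschitz, so $\Sigma$ is compact for the type metric.
  The logic topology is coarser and Hausdorff, so the two topologies agree on $\Sigma$, and $\Sigma$ is closed in $\tS_n(T)$.
  As realised types are dense, $\Sigma$ contains the open set defined by $\diam x < r$.
  Every type in this open set is therefore realised in $M$ and isolated.
  Since $r$ is arbitrary, this proves the first assertion, and the second follows from Fact~\ref{fct:Prime}.

  (ii) A component $C$ of $N \vDash T$ is closed, and we apply the Tarski--Vaught test.
  Let $a$ be a non-empty finite tuple in $C$, and suppose that $\inf_y \varphi(a,y) < s$ in $N$, with $s$ real.
  Realise $\tp(a)$ by $a'$ in $M$, choose $b' \in M$ with $\varphi(a',b') < s$, and take a real $r$ with $d(a'_0,b') - r < s$.
  The condition
  \[
    \inf_y \, \max\bigl( \varphi(x,y),\ d(x_0,y) - r \bigr) < s
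  \]
  holds of $a'$, hence of $a$.
  A witness $b \in N$ satisfies $\varphi(a,b) < s$ and $d(a_0,b) < \infty$, so it lies in $C$.
\end{proof}

\begin{lem}
  \label{lem:Limit}
  Assume \eqref{eq:Proper}.
  A predicate $P \colon M^n \to [-\infty,\infty]$ is uniformly continuous and properly $G$-invariant if and only if it is definable and respects $\approx$.
\end{lem}
\begin{proof}
  Suppose that $P$ is uniformly continuous and properly $G$-invariant.
  Let $p \in \tS_n(T)$, with set of blocks $\cB$.
  By Lemma~\ref{lem:Local}, there is $c \in M^n$ such that $c_I$ realises the restriction of $p$ to $I$ for each $I \in \cB$.
  Consider any sequence $a^k \in M^n$ with $\tp(a^k) \to p$.
  By \eqref{eq:Types}, $[a^k_I] \to [c_I]$ for each $I \in \cB$, so there are $g^k \in G^\cB$ with $d(a^k, g^k c) \to 0$.
  For $i$ and $j$ in distinct blocks we have $d(a^k_i,a^k_j) \to \infty$, so $g^k \rightsquigarrow \infty$.
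  Hence $P(g^k c)$ converges, and by uniform continuity $P(a^k)$ has the same limit.

  This limit depends only on $\cB$ and $c$.
  In particular it does not depend on the sequence $(a^k)$, so $P$ extends by continuity from the realised types to $\tS_n(T)$, and is definable.
  The same $\cB$ and $c$ serve for every $q \approx p$, so $P$ respects $\approx$.

  Conversely, suppose that $P$ is definable and respects $\approx$.
  Like every definable predicate, it is uniformly continuous.
  If $c \in M^n$ and $g^k \rightsquigarrow \infty$ in $G^\cB$, then every cluster point of the sequence $\tp(g^k c)$ has $\cB$ as its set of blocks, and restricts to $\tp(c_I)$ on each $I \in \cB$.
  So $P$ takes a single value on these cluster points, and $P(g^k c)$ converges by compactness.
\end{proof}

\begin{thm}
  \label{thm:Main}
  The following are equivalent:
  \begin{enumerate}
  \item The structure $M$ is locally $\aleph_0$-categorical, with localising metric $d$.
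  \item Condition \eqref{eq:Proper} holds and all atomic formulas are properly $G$-invariant.
  \end{enumerate}
  In that case, a predicate $M^n \to [-\infty,\infty]$ is definable exactly when it is uniformly continuous and properly $G$-invariant.
\end{thm}
\begin{proof}
  Assume (i).
  By Lemma~\ref{lem:Prime} and \eqref{eq:Types}, the set in \eqref{eq:Proper} is homeomorphic to the closed subset of $\tS_n(T)$ defined by $\diam x \leq r$, so it is compact.
  By Lemma~\ref{lem:Gluing}, all definable predicates respect $\approx$.
  Lemma~\ref{lem:Limit} now gives the description of the definable predicates, and with it (ii).

  Assume (ii).
  The atomic formulas respect $\approx$ by Lemma~\ref{lem:Limit}, so $a \approx b$ implies $\tp(a) = \tp(b)$ by Lemma~\ref{lem:Gluing}.
  By Lemma~\ref{lem:Local}, components are elementary substructures and $M$ is the only separable local model.
  A map $f$ between models that is elementary on components and keeps them apart satisfies $f(a) \approx a$ for all tuples $a$, so it is elementary.
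  Conversely, an elementary map restricts to an elementary map on each component, and preserves $\nsim$.
  Thus $(T,\sim)$ is weakly local, and (i) holds.
\end{proof}

For a complete separable metric space $X$ and a closed $G \leq \Iso(X)$, the structure $X^G$ consists of $(X,d)$ together with the predicates $D_a(x) = d(x,[a])$, for all $n$ and $a \in X^n$.
Its language is separable, since $|D_a - D_b| \leq d(a,b)$.
An isometry preserving these predicates sends every finite tuple into its own orbit closure, so $\Aut(X^G) = G$.

\begin{cor}
  \label{cor:Orbit}
  If the action of $G$ on $X$ satisfies \eqref{eq:Proper}, then $X^G$ is locally $\aleph_0$-categorical and its metric is localising.
  If $M$ satisfies the conditions of Theorem~\ref{thm:Main}, then $M$ and $M^G$ are \emph{bi-definable}, i.e., they have the same definable predicates.
\end{cor}
\begin{proof}
  We have $D_a(x) \geq \frac12 (\diam x - \diam a)$.
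  So each atomic formula of $X^G$ is $G$-invariant, and tends to $\infty$ with the diameter of the tuple of variables that occur in it.
  Along a sequence $g^k x$ with $g^k \rightsquigarrow \infty$, it is therefore constant or tends to $\infty$, and Theorem~\ref{thm:Main} applies.
  For the second assertion, the description of definable predicates in that theorem is the same for $M$ and for $M^G$.
\end{proof}

\begin{rmk}
  \label{rmk:Language}
  In condition (ii) of Theorem~\ref{thm:Main}, separability of the language is automatic.
  Since $\Iso(M)$ is second countable, some reduct $M'$ of $M$ to a countable language still has automorphism group $G$.
  By the theorem applied to $M'$, every atomic formula of $M$ is definable in $M'$.
\end{rmk}


\section{Interpretation}
\label{sec:Interpretation}

We follow the definitions of \cite[\S1]{Ben}, which are those used in \cite{BT26}.
The \emph{sorts} of a structure are built from its basic sorts and the constant sort $\{0,1\}$ by taking countable products, definable subsets, and completed quotients by definable pseudo-metrics.
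An \emph{interpretational expansion} adjoins such sorts, identified definably and carrying their induced structure.
It has the same sorts as the original structure, and the same topological automorphism group.
Two structures are \emph{bi-interpretable} if they have a common interpretational expansion.

In this section $M$ is any locally $\aleph_0$-categorical structure, with its relation $\sim$; \emph{its metric need not be localising}.
Again $G = \Aut(M)$ and $T = \Th(M)$.
By Lemma~\ref{lem:Prime} and \eqref{eq:Types}, $M \dslash G$ is homeomorphic to $\tS_1(T)$, hence compact.
Fix $(a_t : t \in 2^\bN)$ as in Lemma~\ref{lem:Cantor}, and note that these points realise all $1$-types.

Fix also a dense sequence $\xi \in M^\bN$, and let $\Xi = [\xi]$.
Since $M$ is prime, $\Xi$ is the set of realisations of $\tp(\xi)$ in $M$, and it is definable.
We make $\Xi$ a structure by naming the restrictions of the definable predicates of $M$.
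Quantifying over a definable set preserves definability, so these restrictions are all the definable predicates of $\Xi$.

\begin{lem}
  \label{lem:Coding}
  The two-sorted structure $(M,\Xi)$ is an interpretational expansion both of $M$ and of $\Xi$.
\end{lem}
\begin{proof}
  For $M$ this holds by definition.
  For $\Xi$, choose locally constant maps $i_m \colon 2^\bN \to \bN$ with $d(\xi_{i_m(t)},a_t) < 2^{-m}$ for all $t$.
  The maps
  \[
    \pi_m \colon \Xi \times 2^\bN \to M, \qquad \pi_m(x,t) = x_{i_m(t)},
  \]
  are definable.
  As $d(x_i,x_j) = d(\xi_i,\xi_j)$ for $x \in \Xi$, they converge uniformly to a definable map $\pi$.
  We have $\pi(g\xi,t) = g a_t$, so $\pi$ has dense image.

  Let $P$ be a definable predicate on $M^k \times \Xi^l$, and substitute $\pi_m$ in its first $k$ arguments.
  On each piece of a finite clopen partition of $(2^\bN)^k$, the result is a definable predicate of the structure $\Xi$.
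  Letting $m \to \infty$, we see that the pull-back of $P$ by $\pi$ is definable in $\Xi$.
  Applied to the metric, this shows that $\pi$ identifies $M$ with a completed quotient of $\Xi \times 2^\bN$ by a definable pseudo-metric.
  Applied to arbitrary $P$, it shows that all of $(M,\Xi)$ is definable from $\Xi$ through this identification.
\end{proof}

It remains to see that the structure $\Xi$ depends only on $G$.

\begin{lem}
  \label{lem:Open}
  The relation $\sim$ is an open subset of $\tS_2(T)$.
\end{lem}
\begin{proof}
  We may assume that some model has two distinct components.
  Embed $M$ elementarily in each of them, by maps $f_0$ and $f_1$.
  Any pair with $b_0 \nsim b_1$ satisfies $(b_0,b_1) \approx (f_0 a_s, f_1 a_t)$ for some $s,t \in 2^\bN$.
  By Lemma~\ref{lem:Gluing}, the complement of $\sim$ is therefore the image of the continuous map $(s,t) \mapsto \tp(f_0 a_s, f_1 a_t)$, so it is compact.
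\end{proof}

For a locally compact space $Y$, let $C_0(Y)$ be the algebra of continuous real functions vanishing at infinity.

\begin{lem}
  \label{lem:Algebra}
  The spaces $\Xi^n \dslash G$ are locally compact.
  The bounded definable predicates on $\Xi^n$ form the closed unital algebra generated by the functions
  \[
    x \mapsto f\bigl([x_I]\bigr), \qquad \emptyset \neq I \subseteq n, \quad f \in C_0(\Xi^I \dslash G).
  \]
\end{lem}
\begin{proof}
  Let $S_I$ be the compact space of types of $I$-tuples of realisations of $\tp(\xi)$, and let $O_I \subseteq S_I$ consist of the types with a single block.
  Each realisation of $\tp(\xi)$ lies in one component, so membership in $O_I$ can be tested on the first coordinates of the realisations.
  By Lemma~\ref{lem:Open}, $O_I$ is open.
  By Lemma~\ref{lem:Prime} and \eqref{eq:Types}, it is homeomorphic to $\Xi^I \dslash G$, which is thus locally compact.
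  Extended by zero, each $f \in C_0(O_I)$ is continuous on $S_I$, so the displayed functions are definable.

  Suppose that they all agree on $p,q \in S_n$, and denote restrictions by $p_I,q_I \in S_I$.
  Whenever one of $p_I$ and $q_I$ lies in $O_I$, the two are equal, since $C_0(O_I)$ separates a point of $O_I$ from every other point of $S_I$.
  Hence $p \approx q$, and $p = q$ by Lemma~\ref{lem:Gluing}.
  Our functions thus separate the points of $S_n$, and we conclude by the Stone--Weierstrass theorem.
\end{proof}

\begin{thm}
  \label{thm:Interpretation}
  Two locally $\aleph_0$-categorical structures $M$ and $N$ are bi-interpretable if and only if $\Aut(M)$ and $\Aut(N)$ are isomorphic topological groups.
\end{thm}
\begin{proof}
  Interpretational expansions do not change the automorphism group, which gives one direction.
  For the other, identify both groups with $G$, and choose dense sequences $\xi \in M^\bN$ and $\eta \in N^\bN$.
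  Both $d(g\xi,h\xi)$ and $d(g\eta,h\eta)$ are compatible left-invariant metrics on $G$, so they are uniformly equivalent.
  Thus $g\xi \mapsto g\eta$ extends to a $G$-equivariant uniform homeomorphism $[\xi] \to [\eta]$.
  It induces homeomorphisms $[\xi]^I \dslash G \to [\eta]^I \dslash G$, so by Lemma~\ref{lem:Algebra} it matches the definable predicates of the two structures.

  We may therefore regard $[\xi]$ and $[\eta]$ as one structure $\Xi$.
  By Lemma~\ref{lem:Coding}, $M$ and $N$ are both sorts of $\Xi$.
  Adjoining both to $\Xi$ gives an interpretational expansion of $(M,\Xi)$ and of $(N,\Xi)$, hence of $M$ and of $N$.
\end{proof}

This completes the proof of the theorem stated in the introduction.


\section{Examples}
\label{sec:Examples}

We close with two items from \cite{BT26}, seen in the light of this proof.
The first says that every possible group occurs.

\begin{cor}
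  The automorphism groups of locally $\aleph_0$-categorical structures are exactly the locally Roelcke precompact Polish groups.
\end{cor}
\begin{proof}
  Let $G$ be such an automorphism group, and let $\xi$ and $\Xi$ be as in Section~\ref{sec:Interpretation}.
  As $\Xi^2 \dslash G$ is locally compact, there is $r > 0$ for which $\{[\xi,g\xi] : d(\xi,g\xi) < r\}$ is totally bounded.
  By \eqref{eq:Roelcke} with $y = \xi$, the identity neighbourhood $\{g : d(\xi,g\xi) < r\}$ is Roelcke precompact.

  Conversely, a Polish group with a coarsely bounded identity neighbourhood has a compatible left-invariant metric whose balls are coarsely bounded \cite[Chapter~2]{Ros}.
  Given a locally Roelcke precompact Polish group $G$, let $X$ be its completion for such a metric.
  Then $G$ is a closed subgroup of $\Iso(X)$ acting coarsely properly, and $X \dslash G$ is a point.
  By Proposition~\ref{prp:Action} and Corollary~\ref{cor:Orbit}, $X^G$ is locally $\aleph_0$-categorical.
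\end{proof}

The second shows that the hypothesis on atomic formulas is needed, and where gluing fails without it.

\begin{exm}
  Give $\bZ$ its usual metric, and add either the successor function or the order.
  In both cases the automorphisms are the translations, and \eqref{eq:Proper} holds, so Lemmas~\ref{lem:Local} and~\ref{lem:Limit} apply.
  With the successor function the atomic formulas are properly invariant, and the structure is locally $\aleph_0$-categorical.
  With the order, two points at infinite distance satisfy $(a,b) \approx (b,a)$, but no bijection exchanging their components preserves the atomic formula $x < y$.
\end{exm}


\end{document}
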